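\documentclass[amsmath,amssymb,twocolumn,aps,pra]{revtex4-2}
\usepackage{times,amsthm,float,paralist}
\usepackage{algorithm,algcompatible}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\pall}{\pi_{\mathrm{all}}}
\newcommand{\pnone}{\pi_{\mathrm{none}}}

\begin{document}

\title{Decoding Topological Subsystem Color Codes up to the Optimal Erasure Threshold using 2-Body Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topological subsystem color codes (TSCCs) are attractive because their gauge generators act on only two qubits. The known erasure decoders with high thresholds give up this property. Using 4-body and 8-body measurements, Solanki and Sarvepalli observed a threshold of 44\% on the square octagon lattice, which rises to about 50\% in simulations with an optimal color code decoder. In this paper we fix the gauge so that a TSCC becomes three independent surface codes. This gauge can be prepared and read out with the 2-body gauge generators alone, in a constant number of steps, and it has a linear time maximum likelihood erasure decoder. For the square octagon and honeycomb TSCCs we prove that the threshold is exactly 50\%, the largest value allowed by the no-cloning theorem. We also prove that Pauli errors are tolerated at a positive rate for every erasure rate below this threshold.
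\end{abstract}

\maketitle

\section{Introduction}
In a subsystem code, the value of a large stabilizer can be inferred from measurements of small gauge operators \cite{poulin}. Topological subsystem color codes (TSCCs) make full use of this freedom, since each of their gauge generators involves two neighboring qubits \cite{bombin,suchara}. The price is a small stabilizer group, which reveals little about an error.

Solanki and Sarvepalli initiated the study of these codes over the erasure channel. Using only the stabilizers of the square octagon TSCC, they obtained a threshold of 9.7\% \cite{itw}, and they estimated that optimal decoding from those stabilizers gives 16.5\% \cite{ss}. They then fixed the gauge to that of three color codes, and reached 17.7\% with partial gauge fixing and 44\% with order maximal gauge fixing \cite{ss}. With an optimal erasure decoder for the color codes, the last figure improves to about 50\% \cite{ssjournal}, see also \cite{handbook}.

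These results leave three gaps. The color code checks are measured directly as 4-body and 8-body operators, which removes the main reason for using a TSCC. Optimal erasure decoding of color codes relies on solving linear systems \cite{trimming} and, to our knowledge, has no linear time algorithm. Finally, all the thresholds are numerical estimates.

We close these gaps together by changing the gauge. Our contributions are as follows.
\begin{compactenum}[(i)]
\item For every TSCC on a torus we give a family of gauges in which the code is a product of three surface codes on the physical qubits. Maximum likelihood erasure decoding in these gauges takes linear time.
\item We show that each gauge is prepared by ten steps of 2-body gauge measurements and read out by ten more. No qubit is used twice in one step.
\item For the square octagon and honeycomb TSCCs we choose a gauge whose threshold is provably $1/2$ (Theorem~\ref{th:main}). No code or decoder can exceed this value. For 2-body measurements, it replaces the 9.7\% and 16.5\% quoted above.
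\item We show that the same gauges tolerate additional Pauli errors at every erasure rate below $1/2$ (Theorem~\ref{th:pauli}).
\end{compactenum}
The codes and the noise model are those of \cite{ss}. In particular, measurements are noiseless. Our results are analytical, and we report no simulations.

Several earlier ideas enter the construction. The division of a TSCC into three stacks is from \cite{bdp,ss}. Higgott and Breuckmann used the order of gauge measurements to improve the decoding of subsystem surface codes \cite{higgott}. The measurement schedules closest to ours are those of the Floquet codes built from TSCC gauge generators \cite{dua,ruby}. In particular, Ref.~\cite{ruby} observed that uniform rounds of these generators lead to a phase with more anyons than the color code, and our gauges can be viewed as nonuniform versions of such rounds. Running a schedule backwards is known as rewinding \cite{haah,dua}. Random gauge fixing was used to design compass codes \cite{compass}.

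For the surface codes we use the peeling decoder of Delfosse and Z\'emor \cite{dz} and the relation between erasures and percolation \cite{stace}. A surface code on a general lattice has a threshold below $1/2$, because the lattice or its dual percolates early \cite{fujii}. Our task is to balance the two on all three stacks. We do so with the self-duality criterion of Scullard, Ziff, Chayes and Lei \cite{ziff,chayes}, proved in general by Bollob\'as and Riordan \cite{br}. Recently, Watanabe \emph{et al.}\ estimated the corresponding transition of the honeycomb color code to be $0.5000(1)$, and derived the value $1/2$ assuming a single sharp transition \cite{watanabe}. We need no such assumption.

Section~\ref{sec:background} sets up the notation. Section~\ref{sec:overview} gives an overview and defines the gauges. Section~\ref{sec:syndrome} treats syndrome measurement and Section~\ref{sec:correction} error correction. We prove the threshold in Section~\ref{sec:threshold}, add Pauli errors in Section~\ref{sec:pauli}, and conclude in Section~\ref{sec:conclusion}.

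\section{Background}\label{sec:background}
We assume familiarity with the stabilizer formalism. Equalities between Pauli operators, and between groups of them, are understood up to phases.

\subsection{Subsystem codes}
A subsystem code on $n$ qubits is specified by a group $\mathcal G$ of Pauli operators, called the gauge group. Its center $\mathcal S$ is the stabilizer. Any operator in the algebra generated by $\mathcal G$ preserves the codespace and acts trivially on the logical qubits \cite{poulin}. To fix the gauge is to choose an Abelian group $\mathcal A$ with $\mathcal S\subseteq\mathcal A\subseteq\mathcal G$ and to bring the system into a joint eigenspace of $\mathcal A$ with known eigenvalues.

\subsection{Topological subsystem color codes}
Let $\Gamma$ be a 2-colex on a torus, that is, a trivalent lattice with properly 3-colored faces. We assume that every face is bounded by a simple cycle of length at least four. We identify the colors $r,g,b$ with $0,1,2\in\mathbb Z_3$. The set of faces is $\mathsf F$, and the faces of color $k$ form $\mathsf F_k$. An edge has color $k$ if neither of the faces it borders has color $k$. Each vertex thus meets one face and one edge of every color, and the boundary of a $k$-face alternates between the colors $k+1$ and $k-1$.

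The TSCC has a qubit $(v,c)$ for each vertex $v$ and color $c$, so that $n=6|\mathsf F|$. The qubits with a given $c$ form the \emph{$c$-stack}, and $(O)_c$ denotes an operator $O$ acting on that stack. The gauge group is generated by the following operators, which we call \emph{links}:
\begin{subequations}
\begin{align}
&(X_uX_v)_c, && uv \text{ an edge of color } c+1,\\
&(Y_uY_v)_c, && uv \text{ an edge of color } c-1,\\
&(Z_v)_c(Z_v)_{c'}, && v \text{ a vertex and } c\ne c'.
\end{align}
\end{subequations}
The $XX$ and $YY$ links of the $c$-stack alternate around the $c$-faces.

For a Pauli matrix $P$, let $B_f^P=\prod_{v\in f}P_v$. For $f\in\mathsf F_k$ we abbreviate
\begin{equation}
[P,Q,R]_f=(B_f^P)_{k-1}\,(B_f^Q)_{k}\,(B_f^R)_{k+1}.
\end{equation}
In the convention of \cite{ss}, the stabilizer $\mathcal S$ is generated by
\begin{equation}
W_1^f=[I,Z,I]_f,\qquad W_2^f=[X,Y,Y]_f,
\end{equation}
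and the code has two logical qubits \cite{bombin}. We shall use two facts repeatedly.
\begin{compactenum}[F1.]
\item The operators $[I,X,I]_f$ and $[I,I,X]_f$ are products of $XX$ links. The operators $[Y,I,I]_f$ and $[I,Y,I]_f$ are products of $YY$ links. The operators $[Z,Z,I]_f$ and $[Z,I,Z]_f$ are products of $ZZ$ links.
\item The operator $[P,Q,R]_f$ commutes with all $XX$ links if $P\in\{I,X\}$, and with all $YY$ links if $R\in\{I,Y\}$.
\end{compactenum}
For F1, note that the boundary edges of $f$ of either color cover each vertex of $f$ once. For F2, note that an edge with exactly one end on $f\in\mathsf F_k$ has color $k$. Such an edge carries its $XX$ link on stack $k-1$ and its $YY$ link on stack $k+1$.

\subsection{Error model}\label{sec:model}
After the gauge has been fixed, each qubit is erased independently with probability $\eps$. The erased set $\mathcal E$ is known, and its qubits are replaced by completely mixed states. Equivalently, a uniformly random Pauli error $E$ supported in $\mathcal E$ is applied. The syndrome is then measured without noise.

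To define a family of codes, take a periodic planar 2-colex and a fixed rank two lattice $\Lambda$ of color preserving translations. The code of size $L$ is defined on the quotient by $L\Lambda$, and has $n=\Theta(L^2)$. This includes the $[[3d^2,2,2d^2,d]]$ codes of \cite{ss}, for which $d$ is proportional to $L$. The threshold is the supremum of all $\eps_0$ such that, for every $\eps<\eps_0$, the failure probability tends to zero as $L\to\infty$.

No threshold exceeds $1/2$ \cite{bds}. Indeed, for $\eps\geq1/2$ the qubits can be shared between two receivers so that each sees an erasure channel of rate $\eps$. Both can be given the classical record of the preparation. If the failure probability tended to zero, they would clone the logical state with fidelity tending to one.

\section{Overview of the gauge fixing decoder}\label{sec:overview}
The scheme has three parts. A schedule of link measurements prepares the gauge. After the erasures, the same measurements in the opposite order give the syndrome. Finally, each stack is decoded as a surface code. The lattices of these surface codes depend on a choice made in every face, and we use this choice to tune the threshold.

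\subsection{Gauge fixing}
A \emph{gauge pattern} $M$ assigns to every face $f$, with $2m$ vertices say, a set $M_f$ of $m-1$ pairwise disjoint boundary edges. Exactly two vertices of $f$ are left uncovered. For $f\in\mathsf F_c$ we identify each edge of $M_f$ with the link that it carries on the $c$-stack. The links of $M$ then act on disjoint pairs of qubits.

Let $\mathcal A_M$ be generated by the links of $M$ together with
\begin{equation}\label{eq:gens}
[X,I,I]_f,\quad [I,X,I]_f,\quad [I,Y,I]_f,\quad [I,I,Y]_f
\end{equation}
for all $f\in\mathsf F$. We have the identities
\begin{subequations}
\begin{align}
W_1^f&=[I,X,I]_f\,[I,Y,I]_f,\label{eq:w1}\\
W_2^f&=[X,I,I]_f\,[I,Y,I]_f\,[I,I,Y]_f,\label{eq:w2}\\
[X,I,I]_f&=[I,X,I]_f\,[Y,Y,I]_f\,[Z,Z,I]_f.\label{eq:x}
\end{align}
\end{subequations}
The first two give $\mathcal S\subseteq\mathcal A_M$. By F1 and Eq.~\eqref{eq:x}, the first three operators in Eq.~\eqref{eq:gens} lie in $\mathcal G$. By Eq.~\eqref{eq:w2}, so does the fourth. Hence
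\begin{equation}
\mathcal S\subseteq\mathcal A_M\subseteq\mathcal G .
\end{equation}

\subsection{Mapping a TSCC onto surface codes}
Every generator of $\mathcal A_M$ acts on a single stack. For $f\in\mathsf F_c$, multiply $(B_f^X)_c$ by the $XX$ links of $M_f$, and multiply $(B_f^Y)_c$ by the $YY$ links of $M_f$. We call the results the \emph{residual} $X$ and $Y$ checks of $f$. The part of $\mathcal A_M$ on the $c$-stack is then generated by the following \emph{checks}.
\begin{compactenum}[(a)]
\item $X$ checks: $B_f^X$ for $f\in\mathsf F_{c+1}$, the $XX$ links of $M$ on this stack, and the residual $X$ checks.
\item $Y$ checks: $B_f^Y$ for $f\in\mathsf F_{c-1}$, the $YY$ links of $M$ on this stack, and the residual $Y$ checks.
\end{compactenum}
Each qubit belongs to exactly two checks of each type. The $X$ checks are therefore the vertices of a multigraph $G_{c,c+1}$ whose edges are the qubits. Likewise, the $Y$ checks give a multigraph $G_{c,c-1}$.

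\begin{remark}\label{rem:rule}
For $k\neq c$, the graph $G_{c,k}$ is obtained as follows. Take one vertex for every $k$-face. For every $f\in\mathsf F_c$, add a residual vertex $u_f$ and one vertex for each edge of $M_f$ of color $k$. The qubit at $v\in f$ has one end at the $k$-face containing $v$. Its other end is the edge of $M_f$ of color $k$ that covers $v$, if there is one, and $u_f$ otherwise.
\end{remark}

\begin{lemma}\label{lem:surface}
For every pattern $M$ and color $c$, the graphs $G_{c,c+1}$ and $G_{c,c-1}$ are dual cellulations of the torus. Hence $\mathcal A_M$ is Abelian, and it is the stabilizer of three surface codes, one on each stack.
\end{lemma}
\begin{proof}
Inside each $f\in\mathsf F_c$, draw a parallel copy of every edge of $M_f$, and a chord between the two uncovered vertices $v_1,v_2$. These new edges do not cross. They turn $\Gamma$ into a 4-valent cellulation $\Gamma_c$.

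The vertices $v_1,v_2$ divide the boundary of $f$ into two arcs. Each arc alternates between edges outside $M_f$ and edges in $M_f$, beginning and ending with an edge outside $M_f$. The arcs leave $v_1$ along edges of different colors. On one arc, therefore, the edges outside $M_f$ have color $c-1$ and those in $M_f$ are $XX$ links. On the other, the edges outside $M_f$ have color $c+1$ and those in $M_f$ are $YY$ links.

Thus $f$ is cut into one digon for each link and two further regions. The region along the first arc contains exactly the vertices not covered by $YY$ links, so it is the support of the residual $Y$ check. The other region is the support of the residual $X$ check. The faces of $\Gamma_c$ are therefore the checks in (a) and (b).

We claim that every edge of $\Gamma_c$ separates an $X$ check from a $Y$ check. An edge of color $c$ separates a face in $\mathsf F_{c+1}$ from one in $\mathsf F_{c-1}$. An edge of color $c+1$ separates a face in $\mathsf F_{c-1}$ from an $XX$ digon or a residual $X$ region. The case of color $c-1$ is symmetric. A parallel copy separates a digon from the residual region of the other type, and a chord separates the two residual regions.

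So $\Gamma_c$ has a checkerboard coloring. The graphs formed by its black faces and by its white faces are dual to each other, with $\Gamma_c$ as their common medial graph. These graphs are $G_{c,c\pm1}$. The checks are the vertex and plaquette operators of the associated surface code \cite{kitaev}, with $Y$ in place of $Z$.
\end{proof}

\begin{remark}
Each stack has $2|\mathsf F|$ qubits and encodes two. So $\mathcal A_M$ has $6|\mathsf F|-6$ independent generators, compared with $6|\mathsf F|-12$ for the order maximal gauge of \cite{ss}. Two of the six encoded qubits are the logical qubits of the TSCC. The other four remain gauge qubits.
\end{remark}

\section{Syndrome measurement}\label{sec:syndrome}
The links that make up different checks need not commute. This is the obstacle that led to direct measurements in \cite{ss}. We allow the readout to disturb the gauge, and require only that it reveal the values the checks had beforehand.

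A \emph{schedule} is a sequence $\mathcal K_1,\dots,\mathcal K_T$ of sets of commuting links. It \emph{resolves} a Hermitian Pauli operator $O$ if there are Hermitian Pauli operators $O_1=O,O_2,\dots,O_{T+1}=I$ such that, for every $j\le T$,
\begin{compactenum}[(i)]
\item $O_j$ commutes with all links in $\mathcal K_j$, and
\item $O_jO_{j+1}$ is a product of links in $\mathcal K_j$.
\end{compactenum}
The next lemma is a form of the sequencing criterion of \cite{suchara}.

\begin{lemma}\label{lem:resolve}
Suppose that a schedule resolves $O$. If it is run forwards on an eigenstate of $O$, the outcomes determine the initial eigenvalue. If it is run backwards on any state, it leaves an eigenstate of $O$, and the outcomes determine the eigenvalue.
\end{lemma}
\begin{proof}
By (i) and (ii), $O_{j+1}=\pm O_jK_j$, where $K_j$ is a product of links in $\mathcal K_j$ and the sign is known. Both $O_j$ and $O_{j+1}$ commute with $\mathcal K_j$. Suppose that the state is an eigenstate of one of them. Measuring $\mathcal K_j$ preserves its eigenvalue and gives $K_j$ a known value. Afterwards the state is an eigenstate of both operators, with a known ratio of eigenvalues. Apply this for increasing $j$ in the forward case and for decreasing $j$ in the backward case, using $O_{T+1}=I$.
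\end{proof}

Let $\mathcal X$ be the set of all $XX$ links and $\mathcal Y$ the set of all $YY$ links. Let $\mathcal Z_k$ consist of the $ZZ$ links between the stacks $k-1$ and $k+1$. Let $\mathcal R_k$ consist of the $YY$ links on the stacks $k-1$ and $k$ and the $XX$ links on stack $k+1$. Our schedule is
\begin{equation}\label{eq:schedule}
M,\ \mathcal X,\ \mathcal Y,\ \mathcal Z_g,\ \mathcal Z_r,\ \mathcal R_r,\ \mathcal Z_g,\ \mathcal R_g,\ \mathcal Z_b,\ \mathcal R_b .
\end{equation}
In each of the ten steps the links act on disjoint pairs of qubits. Only the first step depends on the pattern.

\begin{theorem}[Gauge fixing with 2-body measurements]\label{th:measure}
Run backwards, the schedule in Eq.~\eqref{eq:schedule} fixes the gauge $\mathcal A_M$. Run forwards on a joint eigenstate of $\mathcal A_M$, it determines the eigenvalues of all checks.
\end{theorem}
\begin{proof}
We show that a generating set of $\mathcal A_M$ is resolved. The links of $M$ are resolved in step 1. The operators $[I,X,I]_f$ and $[I,Y,I]_f$ commute with steps 1--3 by F2. By F1 they are products of links from steps 2 and 3 respectively, so they are resolved.

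For $[X,I,I]_f$ take
\begin{gather*}
O_1=O_2=[X,I,I]_f,\\
O_3=[X,X,I]_f,\qquad O_4=[Z,Z,I]_f .
\end{gather*}
Condition (i) holds for $j\le3$ by F2. Condition (ii) holds for $j\le 3$ by F1, since $O_2O_3=[I,X,I]_f$ and $O_3O_4=[Y,Y,I]_f$. The links of steps 4 and 5 commute with each other and generate all $ZZ$ links. So $O_4=K_4K_5$, with $K_j$ a product of links from step $j$. We finish with $O_5=K_5$ and $O_6=I$.

Next let $f\in\mathsf F_k$. Since $W_2^f$ commutes with every link, we may keep $O_j=W_2^f$ up to the step $\mathcal Z_k$ that immediately precedes $\mathcal R_k$. There we multiply by $[Z,I,Z]_f$, a product of links in $\mathcal Z_k$, and obtain $[Y,Y,X]_f$. By F1 this is a product of links in $\mathcal R_k$, so it also commutes with $\mathcal R_k$. Hence $W_2^f$ is resolved.

By Eq.~\eqref{eq:w2}, these operators also generate $[I,I,Y]_f$. They therefore generate $\mathcal A_M$, and Lemma~\ref{lem:resolve} completes the proof.
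\end{proof}

A Pauli error changes the eigenvalue of a check exactly when it anticommutes with that check. Comparing the prepared values with the values read out therefore gives the syndrome. Each face requires a number of outcomes proportional to its size, so this computation takes time $O(n)$.

\section{Error correction}\label{sec:correction}
Write the error on the $c$-stack as
\begin{equation}\label{eq:error}
E_c=\prod_{v\in D_{c,c+1}}Y_v\prod_{v\in D_{c,c-1}}X_v .
\end{equation}
Each $D_{c,k}$ is a set of erased edges of $G_{c,k}$. The syndrome on that graph is the boundary $\partial D_{c,k}$, the set of vertices that meet an odd number of its edges.

The peeling decoder \cite{dz} finds a set $\widehat D$ of erased edges with a given boundary. It chooses a spanning forest of the erased subgraph and removes the leaves one at a time. If a leaf carries a syndrome, its edge is added to $\widehat D$ and the syndromes at both ends are flipped. Each erased component contains an even number of syndrome vertices, so none remains at the end. This takes linear time, and parallel edges cause no difficulty. Algorithm~\ref{alg:main} collects all the steps.

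\begin{algorithm}[H]
\caption{Erasure correction with 2-body measurements}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A code state of the TSCC and a gauge pattern $M$.
\ENSURE A correction $\widehat E$.
\STATE Run Eq.~\eqref{eq:schedule} backwards and record the values of the checks.
\STATE After the channel has acted, note the erased set $\mathcal E$.
\STATE Run Eq.~\eqref{eq:schedule} forwards and compute the syndrome.
\FOR{each of the six graphs $G_{c,k}$}
\STATE Find by peeling a set $\widehat D_{c,k}$ of erased edges whose boundary is the syndrome on $G_{c,k}$.
\ENDFOR
\STATE Assemble $\widehat E$ from the sets $\widehat D_{c,k}$ as in Eq.~\eqref{eq:error} and apply it.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:decode}
Algorithm~\ref{alg:main} uses $O(n)$ classical time. It returns a most likely error class modulo $\mathcal G$, given $\mathcal E$ and the syndrome of $\mathcal A_M$. It restores the logical state whenever all six cycles $D_{c,k}+\widehat D_{c,k}$ are homologically trivial. In particular, it succeeds if no $G_{c,k}$ has a homologically nontrivial erased cycle.
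\end{lemma}
\begin{proof}
The running time was established above. Given $\mathcal E$ and the syndrome, the error is uniform on a coset of the group of Pauli operators that are supported in $\mathcal E$ and commute with $\mathcal A_M$. All classes modulo $\mathcal G$ that meet this coset are equally likely, and $\widehat E$ lies in the coset.

A homologically trivial cycle of $G_{c,k}$ is a sum of face boundaries. By Lemma~\ref{lem:surface}, the corresponding error is a product of checks. If all six cycles are trivial, then $\widehat EE\in\mathcal A_M\subseteq\mathcal G$.

It remains to account for the measurements made between the error and its correction. Let $\Pi'$ and $\Pi$ be the products of the projectors applied in the backward and forward runs. The total operator is
\[
\widehat E\,\Pi\,E\,\Pi'=(\widehat E\,\Pi\,\widehat E^\dagger)(\widehat EE)\,\Pi' .
\]
Conjugation by $\widehat E$ changes only the signs of links. All three factors thus lie in the algebra generated by $\mathcal G$. So the final state is in the codespace, and its logical qubits are unchanged.
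\end{proof}

\section{Threshold of the decoder}\label{sec:threshold}
By Lemma~\ref{lem:decode}, we need the erased clusters to be small in three graphs and in their duals. We first give a condition for this. We then choose patterns that meet it for every $\eps<1/2$.

\subsection{Correctability condition}
Consider the triangular lattice with alternate triangles shaded. We use the following result.

\begin{proposition}[\cite{br}]\label{prop:br}
Let every shaded triangle independently choose a partition of its three corners, with the same law in all triangles. Corners in the same part are joined. Let $\pall$ be the probability that there is one part, and $\pnone$ the probability that there are three. If $\pall<\pnone$, there is $\alpha>0$ such that the cluster of any given vertex has at least $s$ vertices with probability at most $e^{-\alpha s}$, for all $s\ge2$.
\end{proposition}

This is a special case of \cite[Theorem 2.1]{br}, which gives exponential decay for every model that is strictly dominated by a self-dual one. On the triangular lattice, a law with $\pall=\pnone$ is self-dual. Such a law is obtained from ours by moving probability $(\pnone-\pall)/2$ from the finest partition to the coarsest. This strictly increases the probability of every nontrivial increasing set of partitions, which is the required domination.

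We say that a plane graph is \emph{built from cells} if, after a bounded deformation, it has the following form. Each shaded triangle contains a connected plane graph, its \emph{cell}, which includes the three corners as vertices. The corners are the \emph{terminals} of the cell. Different cells meet only at terminals, and the graph is the union of the cells. The cells are drawn independently from one distribution on a finite list, which may have a single entry. The same terminology applies on the torus.

Erase each edge with probability $\eps$. The erased edges of a cell induce a partition of its terminals. Averaging over both the cell and the erasures, define
\begin{equation}
\Delta(\eps)=\pall(\eps)-\pnone(\eps).
\end{equation}
The first term is the probability of a nontrivial increasing event, and the second is that of a nontrivial decreasing event. So $\Delta$ is strictly increasing on $[0,1]$.

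\begin{lemma}\label{lem:decay}
Let $G$ be built from cells on the torus of size $L$, and suppose that
\begin{equation}\label{eq:condition}
\Delta(\eps)<0<\Delta(1-\eps).
\end{equation}
For an edge $e$ of $G$ or of its dual, let $C_e$ be the edge set of the erased component containing $e$, with $C_e=\emptyset$ if $e$ is not erased. There are $A,\beta>0$, independent of $L$ and $e$, such that for all sufficiently large $L$ and all $s$,
\begin{equation}\label{eq:decay}
\Pr(|C_e|\ge s)\le Ae^{-\beta s}.
\end{equation}
\end{lemma}
\begin{proof}
We first work in the plane. Proposition~\ref{prop:br} applies to the clusters of terminals of $G$, since $\Delta(\eps)<0$.

Because the cells are connected, each unshaded triangle lies in its own face of $G$. Call the corresponding dual vertices dual terminals. The edges dual to those of one cell form a dual cell, whose terminals are the three adjacent unshaded triangles. Dual cells meet only at dual terminals. They are again arranged as the shaded triangles of a triangular lattice.

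By planar duality within a cell, the two dual terminals on either side of a corner are joined by erased dual edges exactly when no path of unerased edges joins that corner to another corner. Hence all three dual terminals are joined exactly when the unerased edges join no two corners. No two dual terminals are joined exactly when the unerased edges join all three corners. Each edge is unerased with probability $1-\eps$, so the dual cells have
\[
\Delta^*(\eps)=-\Delta(1-\eps)<0 .
\]
Proposition~\ref{prop:br} therefore applies to the dual as well. The rest of the proof is the same for the two graphs.

Fix a large integer $\ell$ and let $L\ge10\ell$. Cut the torus into a $\lfloor L/\ell\rfloor\times\lfloor L/\ell\rfloor$ array of equal parallelograms, called blocks. The \emph{surround} of a block is the $3\times3$ array centered on it. A block is \emph{bad} if some erased path starts in it and leaves its surround.

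This event depends only on the cells that meet the surround, and these have the same law as in the plane. Cells have bounded diameter, so such a path visits $\Omega(\ell)$ terminals. By Proposition~\ref{prop:br} and a union bound, a block is bad with probability at most $q=O(\ell^2)e^{-\Omega(\ell)}$. Choose $\ell$ so that $64q^{1/81}\le1/2$.

Let $N=O(\ell^2)$ bound the number of edges that meet a surround. If $|C_e|\ge s>N$, then every block meeting $C_e$ is bad. These blocks form a connected set, where blocks sharing a side or a corner are adjacent. There are at least $j=\lceil s/N\rceil$ of them, and they include a block meeting $e$.

A given block lies in at most $64^j$ connected sets of $j$ blocks, since each such set is covered by a walk of fewer than $2j$ steps. Each set contains at least $j/81$ blocks at mutual distance at least five. These depend on disjoint sets of cells, so they are bad independently. Thus
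\[
\Pr(|C_e|\ge s)\le 64^jq^{j/81}\le2^{-s/N}
\]
for $s>N$. Taking $A=2$ covers the remaining values of $s$.
\end{proof}

If $\Delta(1/2)=0$, then Eq.~\eqref{eq:condition} holds for every $\eps<1/2$. We now arrange this on every stack.

\subsection{Choice of the gauge pattern}\label{sec:patterns}
Table~\ref{tab:cells} lists the cells that will occur. Each is read off from Remark~\ref{rem:rule}.

\begin{table*}
\centering
\begin{tabular}{l|l|c|c}
\hline\hline
Cell & Edges & $\pall(1/2)$ & $\pnone(1/2)$\\ \hline
Hexagon & $2\,t_1u,\ ut_2,\ ut_3,\ t_2w,\ wt_3$ & $9/32$ & $9/32$\\
Two squares & $t_1w,\ wt_2,\ t_1u,\ ut_2,\ 2\,t_1u',\ 2\,u't_3$ & $63/256$ & $63/256$\\
Plain octagon & $2\,t_1x,\ 2\,t_1y,\ 2\,xt_2,\ 2\,yt_3$ & $81/256$ & $49/256$\\
Split octagon & $t_1x,\ t_1y,\ xw,\ wy,\ 2\,xt_2,\ 2\,yt_3$ & $54/256$ & $85/256$\\
\hline\hline
\end{tabular}
\caption{The four cells. The terminals are $t_1,t_2,t_3$, and a prefix 2 denotes a double edge.}\label{tab:cells}
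\end{table*}

We record two counts at $\eps=1/2$. A double edge joins its ends with probability $3/4$. For a 4-cycle with vertices $o,x,w,y$ in this order, the 16 equally likely erasure patterns partition $\{o,x,y\}$ as follows:
\begin{equation}\label{eq:count}
\begin{array}{c|ccccc}
\text{partition}& oxy & ox|y & oy|x & xy|o & o|x|y\\ \hline
\text{patterns}& 6&3&3&1&3
\end{array}
\end{equation}

\medskip\noindent\emph{Honeycomb lattice.}
Fix one of the three edge directions. In every hexagon $f$, let $M_f$ consist of the two opposite sides with that direction. These sides have different colors.

Fix $c$ and $k\neq c$. The $k$-faces form a triangular lattice, and the $c$-faces occupy alternate triangles. Each $c$-face $f$ gives one cell of $G_{c,k}$, whose terminals are the three adjacent $k$-faces. The side of color $k$ in $M_f$ gives a vertex $w$ adjacent to two terminals $t_2,t_3$. The other four qubits join $u=u_f$ to $t_2$, to $t_3$, and twice to $t_1$. Applying Eq.~\eqref{eq:count} with $(o,x,y)=(u,t_2,t_3)$ gives
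\begin{align*}
\pall&=\tfrac6{16}\cdot\tfrac34=\tfrac9{32},&
\pnone&=\tfrac6{16}\cdot\tfrac14+\tfrac3{16}=\tfrac9{32}.
\end{align*}
So $\Delta(1/2)=0$ on all three stacks.

\medskip\noindent\emph{Square octagon lattice, red stack.}
Center the green octagons at the points of $\mathbb Z^2$, the blue octagons at $\mathbb Z^2+(\frac12,\frac12)$, and the red squares at the midpoints of the edges of $\mathbb Z^2$. For a square $f$ on a horizontal edge, let $M_f$ be one of its sides of color $g$. For a square on a vertical edge, let $M_f$ be one of its sides of color $b$.

In $G_{r,g}$, a square of the first kind joins its two green neighbors by two disjoint paths of length two. At $\eps=1/2$ it connects them with probability $1-(3/4)^2=7/16$. A square of the second kind joins them by two double edges in series, and connects them with probability $9/16$.

Take as terminals $t_1,t_2,t_3$ the green faces at $(i,j)$, $(i+1,j)$ and $(i,j+1)$. The squares between $t_1,t_2$ and between $t_1,t_3$ form a cell. It has
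\[
\pall=\tfrac7{16}\cdot\tfrac9{16},\qquad \pnone=\tfrac9{16}\cdot\tfrac7{16},
\]
so again $\Delta(1/2)=0$.

\medskip\noindent\emph{Square octagon lattice, green and blue stacks.}
Name the sides of an octagon by compass directions. The sides N, E, S, W border squares, and the four diagonal sides have color $r$. We use two choices:
\begin{equation}
M_f=\begin{cases}
\{\mathrm W,\mathrm S,\mathrm N\}&\text{(plain)},\\
\{\mathrm W,\mathrm S,\mathrm{NE}\}&\text{(split)}.
\end{cases}
\end{equation}
We describe $G_{g,r}$. The description of $G_{b,r}$ is the same after a translation by $(\frac12,\frac12)$.

Let $x$ and $y$ be the squares east and north of an octagon $f$. With either choice, $u_f$ has double edges to the squares west and south of $f$. If $f$ is plain, $u_f$ also has double edges to $x$ and $y$. If $f$ is split, $u_f$ has single edges to $x$ and $y$, and so does the vertex $w$ given by the side NE.

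Take as terminals $t_1,t_2,t_3$ the residual vertices of the octagons at $(i,j)$, $(i+1,j)$ and $(i,j+1)$. Their cell consists of the eight qubits on the sides N and E of the first octagon, the side W of the second, and the side S of the third. These cells partition the qubits of the stack. All four edges at $x$, and all four at $y$, belong to this cell, so different cells meet only at terminals. The cell depends only on the choice made at $(i,j)$.

For a plain cell, $\pall=(9/16)^2$ and $\pnone=(7/16)^2$. For a split cell, Eq.~\eqref{eq:count} with $o=t_1$ gives
\begin{align*}
\pall&=\tfrac6{16}\cdot\tfrac9{16}=\tfrac{54}{256},\\
\pnone&=\tfrac6{16}\cdot\tfrac1{16}+\tfrac6{16}\cdot\tfrac14+\tfrac1{16}\cdot\tfrac7{16}+\tfrac3{16}=\tfrac{85}{256}.
\end{align*}
The differences $\pall-\pnone$ are $32/256$ and $-31/256$. We therefore \emph{split each octagon independently with probability $32/63$}. Then
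\begin{equation}
\Delta(1/2)=\frac{31}{63}\cdot\frac{32}{256}-\frac{32}{63}\cdot\frac{31}{256}=0 .
\end{equation}
This random choice is made once for each code size and is known to the decoder. The next theorem holds for the resulting fixed patterns.

\subsection{Results}
\begin{theorem}[Optimal erasure threshold]\label{th:main}
Apply Algorithm~\ref{alg:main} to the square octagon or honeycomb TSCC, with the patterns of Section~\ref{sec:patterns}. For every $\eps<1/2$ there is $\gamma>0$ such that the failure probability is at most $e^{-\gamma L}$ for all sufficiently large $L$. For the square octagon lattice, this holds with probability one over the choice of patterns, simultaneously for all $\eps<1/2$. In both cases the threshold is exactly $1/2$.
\end{theorem}
\begin{proof}
Let $F_L(M,\eps)$ be the probability that some $G_{c,k}$ contains a homologically nontrivial erased cycle. By Lemma~\ref{lem:decode}, it bounds the failure probability.

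On each stack, one of the two graphs is built from cells with $\Delta(1/2)=0$. The other is its dual, by Lemma~\ref{lem:surface}. So Eq.~\eqref{eq:decay} holds on all six graphs for every $\eps<1/2$.

A nontrivial cycle contains a simple cycle that winds around the torus. Edges have bounded length, so this simple cycle has at least $\kappa L$ edges, for a constant $\kappa>0$. The six graphs have $2n$ edges in total. Hence
\[
\mathbb E_M F_L(M,\eps)\le 2nAe^{-\beta\kappa L}\le e^{-2\gamma L}
\]
for large $L$, where $\gamma=\beta\kappa/3$. The honeycomb pattern is deterministic, so this proves the bound in that case.

For the square octagon lattice, Markov's inequality gives
\[
\Pr\nolimits_M\big(F_L(M,\eps)>e^{-\gamma L}\big)\le e^{-\gamma L}.
\]
By the Borel--Cantelli lemma, almost surely this event occurs for only finitely many $L$. Apply this to a countable sequence of erasure rates increasing to $1/2$. Since $F_L(M,\eps)$ is nondecreasing in $\eps$, the bound follows for all $\eps<1/2$ at once.

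The threshold is thus at least $1/2$. The opposite inequality was recalled in Section~\ref{sec:model}.
\end{proof}

\begin{remark}\label{rem:periodic}
A periodic pattern on the square octagon lattice already exceeds 44\%. Make every octagon plain, and put $\tau=1-(1-\eps)^2$. On the green and blue stacks,
\[
\Delta(\eps)=\tau^4-(1-\tau^2)^2=2\tau^2-1 .
\]
Eq.~\eqref{eq:condition} then holds on all stacks for $\eps<1-\sqrt{1-2^{-1/2}}=0.4588\ldots$ By the same proof, the threshold is at least this value.
\end{remark}

Table~\ref{tab:compare} compares these results with the earlier ones.

\begin{table*}
\centering
\begin{tabular}{l|c|c|c}
\hline\hline
Decoder & Largest measurement & Threshold & Evidence\\ \hline
No gauge fixing \cite{itw} & 2-body & 9.7\% & numerical\\
No gauge fixing, optimal decoding \cite{ss} & 2-body & 16.5\% & numerical\\
Partial gauge fixing \cite{ss} & 8-body & 17.7\% & numerical\\
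Order maximal gauge fixing \cite{ss} & 8-body & 44\% & numerical\\
The same with an optimal color code decoder \cite{ssjournal} & 8-body & $\approx50\%$ & numerical\\ \hline
Algorithm~\ref{alg:main}, plain octagons (linear time) & 2-body & $\ge45.8\%$ & Remark~\ref{rem:periodic}\\
Algorithm~\ref{alg:main}, mixed octagons (linear time) & \textbf{2-body} & \textbf{exactly 50\%} & Theorem~\ref{th:main}\\
\hline\hline
\end{tabular}
\caption{Erasure thresholds of the square octagon TSCC with noiseless measurements.}\label{tab:compare}
\end{table*}

\section{Correcting erasures together with Pauli errors}\label{sec:pauli}
Suppose now that each unerased qubit independently suffers a Pauli error with probability at most $p$. The measurements are unchanged. In place of peeling, we choose $\widehat D_{c,k}$ to have the observed boundary and as few unerased edges as possible. Minimum weight matching finds such a set in polynomial time \cite{dklp,stace}.

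\begin{theorem}\label{th:pauli}
Take the codes and patterns of Theorem~\ref{th:main}, and fix $0<\eps<1/2$. There are $p_0,\gamma>0$ such that, for all sufficiently large $L$ and all $p\le p_0$, this decoder fails with probability at most $e^{-\gamma L}$. For the square octagon lattice, this holds with probability one over the choice of patterns.
\end{theorem}
\begin{proof}
Fix $M$. As in Lemma~\ref{lem:decode}, failure requires that $D+\widehat D$ be homologically nontrivial on one of the six graphs. Consider one graph, and let $\mathcal E$ denote its erased edges.

If $D+\widehat D$ is nontrivial, it contains a simple cycle $\sigma$ with at least $\kappa L$ edges. Put $U=\sigma\setminus\mathcal E$. Each edge of $U$ lies in exactly one of $D$ and $\widehat D$. At least half of them lie in $D$, since otherwise $\widehat D+\sigma$ would have fewer unerased edges than $\widehat D$. For given $\mathcal E$ and $U$, this has probability at most $2^{|U|}p^{|U|/2}$.

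We take a union bound over the pairs $(\mathcal E,U)$. Put $\mathcal E'=\mathcal E\cup U$ and $\eta=2\sqrt p\,(1-\eps)/\eps$. Then
\[
\Pr(\mathcal E)\,(2\sqrt p)^{|U|}=\Pr(\mathcal E')\,\eta^{|U|}.
\]
The pair $(\mathcal E',U)$ determines $(\mathcal E,U)$. Moreover, $U$ is a subset of the component $C$ of $\mathcal E'$ that contains $\sigma$, and $|C|\ge\kappa L$. Summing over all subsets of such components bounds the probability of failure on this graph by
\[
\sum_{\mathcal E'}\Pr(\mathcal E')\sum_{C:\,|C|\ge\kappa L}(1+\eta)^{|C|}.
\]
This bound increases with $p$. Choose $p_0$ so that $1+\eta=e^{\beta/2}$, where $\beta$ is a constant for which Eq.~\eqref{eq:decay} holds on all six graphs. Averaged over $M$ and summed over the graphs, the bound at $p_0$ is at most
\[
2n\sum_{s\ge\kappa L}Ae^{-\beta s}e^{\beta s/2}=O\big(L^2e^{-\beta\kappa L/2}\big).
\]
Markov's inequality and the Borel--Cantelli lemma finish the proof, as in Theorem~\ref{th:main}.
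\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that the square octagon and honeycomb TSCCs attain the optimal erasure threshold of 50\% using only their own 2-body measurements and a linear time decoder. The construction fixes the gauge to three surface codes, and uses the freedom left in each face to make the associated percolation problems self-dual. For noiseless measurements, this answers the questions in \cite{ss} about raising the threshold and simplifying the syndrome measurement.

Some problems remain open. Our optimal pattern for the square octagon lattice is sampled at random, and we do not know whether a periodic pattern can attain exactly $1/2$. The mapping, schedule and decoder apply to other 2-colexes, but we have not determined their thresholds. Our analysis also does not cover faulty measurements or erasures that occur during the schedule.

\end{document}
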